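# MAXIMAL ANTICHAINS MODULO THE FUBINI POWERS OF Fin

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\alpha<\omega_1$ let $\mathfrak a_\alpha$ be the almost disjointness number of the $\alpha$-th iterated Fubini product of the ideal of finite sets. Thus $\mathfrak a_0=\mathfrak a$, and $\mathfrak a_1$ corresponds to $\mathrm{Fin}\times\mathrm{Fin}$. These cardinals form a non-increasing sequence. Starting from two measurable cardinals, we show that every pattern of equalities and strict inequalities compatible with this fact holds in a ccc extension. In particular, $\mathfrak a_1<\mathfrak a$ is relatively consistent, and so is $\mathfrak b<\mathfrak a_n<\dots<\mathfrak a_1<\mathfrak a$ for each $n\geq1$. This answers questions of Brendle, of Törnquist, and of Raghavan and Steprāns.

## 1 Introduction

For an ideal $\mathcal I$ on a countable set $D$, let $\mathfrak a(\mathcal I)$ be the least size of an infinite maximal antichain in $P(D)/\mathcal I$. Raghavan and Steprāns [6] studied this invariant for the following ideals. Put $\mathrm{Fin}_0=\mathrm{Fin}$ and $\mathrm{Fin}_{\alpha+1}=\mathrm{Fin}\times\mathrm{Fin}_\alpha$. For a countable limit ordinal $\alpha$, the ideal $\mathrm{Fin}_\alpha$ lives on the disjoint union of the underlying sets of the $\mathrm{Fin}_\beta$, $\beta<\alpha$. It consists of the sets whose $\beta$-th section is in $\mathrm{Fin}_\beta$ for all but finitely many $\beta$. For the cardinals $\mathfrak a_\alpha=\mathfrak a(\mathrm{Fin}_\alpha)$ the following bounds are proved in [6].

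**Theorem 1.1** For each $\alpha<\omega_1$ we have $\mathfrak b\le\mathfrak a_\alpha\le\mathfrak a$ and $\min\{\mathfrak a,\mathfrak s\}\le\mathfrak a_\alpha$.

As reported in [6], the consistency of $\mathfrak a_1<\mathfrak a$ was considered by Brendle in unpublished work, and Törnquist asked about it in 2019. Raghavan and Steprāns asked whether any two of the $\mathfrak a_\alpha$ can differ, and whether $\mathfrak b<\mathfrak a_n<\dots<\mathfrak a$ is consistent for each $n\ge1$. For some other Borel ideals the invariant is consistently below $\mathfrak b$ (see [1] and its references), but Theorem 1.1 excludes such a separation here. We answer these questions, assuming two measurable cardinals.

**Theorem 1.2** Let $\kappa<\mu$ be measurable cardinals. Let $F$ be a non-increasing function from $\omega_1$ to the regular cardinals greater than $\mu$, with $F(0)^\mu=F(0)$. Then some ccc poset forces that $\mathfrak c=F(0)$ and $\mathfrak a_\alpha=F(\alpha)$ for all $\alpha<\omega_1$.

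Monotonicity of $F$ is necessary, by Fact 2.1. We do not know whether the large cardinals are needed.

In Section 3 we introduce a class of posets, each of which adds a maximal antichain of size $F(\alpha)$ modulo $\mathrm{Fin}_\alpha$. They build on Hechler's forcings for adding a mad family [3] and dominating functions over submodels [4]. The symmetry argument of Lemma 3.4 is of the kind used in [2] to preserve splitting families.

Smaller antichains are destroyed by Shelah's method of ultrapowers of ccc posets [7]. A full ultrapower would also destroy the antichains that we want to keep. We therefore modify it so that the new generic sets are no longer required to be orthogonal to all the old ones. In Section 4 we show that ideals of lower rank cannot detect this modification, by a retagging argument in the style of Steel [8]. The modified ultrapowers are constructed in Section 5, and Theorem 1.2 is proved in Section 6.

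## 2 Preliminaries

A *tree* is a non-empty well-founded tree $T\subset\omega^{<\omega}$ in which every node is either a leaf or has infinitely many children. Nodes of the second kind are *inner*. The set of leaves is $L(T)$, and $n(t)$ is the last entry of a node $t\neq\emptyset$. Leaves have rank $0$, and $\operatorname{rk}T$ is the rank of the root.

A set $A\subset L(T)$ is *large* at a leaf $t$ iff $t\in A$. It is large at an inner node iff it is large at infinitely many children of that node. Otherwise it is *small* there. The sets small at a given node form a proper ideal. A set is *positive* iff it is large at the root, and two sets are *orthogonal* iff their intersection is not positive. Let $\mathfrak a(T)$ be the least size of an infinite maximal antichain, that is, a maximal family of pairwise orthogonal positive sets.

Let $T_0=\omega^{\le1}$. Above the children of its root, $T_{\alpha+1}$ has copies of $T_\alpha$. For limit $\alpha$, the tree $T_\alpha$ has there one copy of each $T_\beta$, $\beta<\alpha$. Then $\mathfrak a(T_\alpha)=\mathfrak a_\alpha$.

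Define $U_\alpha\subset T_\alpha$ by the same recursion, keeping at a limit $\alpha$ only the $\beta$'s from a fixed increasing cofinal $\omega$-sequence. Both trees have rank $1+\alpha$, and in both the children of a node of rank $>1$ are inner. Moreover,

$$\text{if } t\in U_\alpha \text{ and } \eta<\operatorname{rk}t, \text{ then only finitely many children of } t \text{ in } U_\alpha \text{ have rank}<\eta. \tag{1}$$

**Fact 2.1** (a) If an injection $\iota:T\to T'$ preserves the root and the child relation, then $\mathfrak a(T')\le\mathfrak a(T)$.

(b) $\mathfrak a_\alpha\le\mathfrak a(U_\alpha)$, and $\mathfrak a_\alpha\le\mathfrak a_\beta$ for $\beta<\alpha<\omega_1$.

**Proof.** (a) For $A\subset L(T)$ let $\hat A$ be the set of leaves of $T'$ extending some $\iota(s)$, $s\in A$. For $X\subset\widehat{L(T)}$ let $X^\circ=\{s\in L(T):X\text{ is large at }\iota(s)\}$. By induction, $X$ is large at $\iota(t)$ iff $X^\circ$ is large at $t$. Also $(X\cap\hat A)^\circ=X^\circ\cap A$. So $A\mapsto\hat A$ maps a maximal antichain to an antichain which is maximal below $\widehat{L(T)}$. We add the complement of this set if it is positive.

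(b) Clearly $U_\alpha$ embeds in $T_\alpha$. If $\beta<\alpha$, then infinitely many children of the root of $T_\alpha$ carry a tree $T_{\alpha'}$ with $\beta\le\alpha'<\alpha$. By induction on $\alpha$ it follows that $T_\beta$ embeds in $T_\alpha$. $\Box$

We write $\mathbb P\lessdot\mathbb Q$ iff $\mathbb P$ is a complete suborder of $\mathbb Q$. Largeness is absolute, so in this case the two posets force the same largeness statements about $\mathbb P$-names. Each member of a $\lessdot$-chain is a complete suborder of its union. A *nice name* for a subset of $L(T)$ has the form $\{\langle\check s,c\rangle:s\in L(T),\ c\in C_s\}$, where each $C_s$ is a countable set of conditions. For ccc posets such names suffice.

From now on $\kappa,\mu,F$ are as in Theorem 1.2, and $\lambda=F(0)$. Let

$$S_\alpha=\{\alpha\}\times\omega_1\times F(\alpha),\qquad S=\bigcup_{\alpha<\omega_1}S_\alpha .$$

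A set $W\subset S$ is *thin* iff $|W\cap S_\alpha|<F(\alpha)$ for all $\alpha$. A union of at most $\mu$ thin sets is thin. We also fix $\varrho:[\omega_1]^2\to\omega$ such that $\xi\mapsto\varrho(\xi,\eta)$ is injective on $\eta$, for each $\eta<\omega_1$.

## 3 Forcing with admissible systems

A *frame* is a graph on a set $I$ of *blocks*, where each block has a *sort* and a *label*, both countable ordinals. The elements of $I\times\omega_1$ are *points*. A point $v=\langle i,\xi\rangle$ lies in the block $i$ and inherits its sort and its label, denoted by $\ell(v)$. A *pair* is a set $e=\{v,w\}$, also written $vw$, of two points of the same sort. If this sort is $\alpha$, we put $U_v=U_e=U_\alpha$.

To a pair $e=vw$ we assign disjoint sets $R_e$ and $O_e$ of inner nodes of $U_e$.

- If $\ell(v)=\ell(w)$, then $R_e=\emptyset$ and $O_e$ is the set of all inner nodes.
- If $\ell(v)\ne\ell(w)$, we put into $R_e$ the inner nodes $t\ne\emptyset$ with $n(t)<\varrho(\ell(v),\ell(w))$. The root goes into $O_e$ if the blocks of $v$ and $w$ are adjacent, and into $R_e$ otherwise. No other nodes are used.

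Given a frame and a set $H$ of *coordinates*, we define preconditions and promises by simultaneous recursion. A *precondition* $p$ has two parts.

- Its *table* consists of finite partial functions $a_v:L(U_v)\to2$ for points $v$, together with finite sets $Y_e$ of inner nodes of $U_e$ and sets $Z_e\subset U_e$ for pairs $e$. Only finitely many entries are non-empty, and empty entries are ignored.
- It has a finite set $\operatorname{dom}p\subset H$ and, for each $x\in\operatorname{dom}p$, a *stem* $g_x\in\omega^{<\omega}$ and a finite set $\Phi_x$ of promises.

A *promise* $\pi$ assigns to each $g\in\omega^{<\omega}$ a countable set $\pi(g)$ of preconditions, called *witnesses* of $\pi$.

We write $q\le p$ iff every component of $q$ contains the corresponding component of $p$. Unions of preconditions are taken componentwise. A point $v$ *occurs* in $p$ iff $a_v\neq\emptyset$ or $Y_e\cup Z_e\ne\emptyset$ for some $e\ni v$. The precondition *uses* the blocks of these points and the coordinates in $\operatorname{dom}p$.

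Suppose that sets $\Pi_x$ of promises are given for $x\in H$. A precondition $p$ is a *condition* iff for all pairs $e=vw$ and all $x\in\operatorname{dom}p$:

(C1) $Y_e\cap(R_e\cup O_e)=\emptyset$ and $Z_e\cap(R_e\cup Y_e)=\emptyset$;

(C2) only finitely many nodes have a child in $Z_e$, and every node with infinitely many children in $Z_e$ belongs to $Z_e$;

(C3) there is no leaf $s\in Z_e$ with $a_v(s)=a_w(s)=1$;

(C4) $\Phi_x\subset\Pi_x$, and for each $\pi\in\Phi_x$ there is $c\in\pi(g_x)$ with $p\le c$.

The frame, $H$ and $\langle\Pi_x:x\in H\rangle$ form a *system* $\mathbb S$ iff all witnesses of the promises in $\bigcup_x\Pi_x$ are conditions. The poset of conditions is denoted by $\mathbb P(\mathbb S)$.

Let $\dot A_v$ name the set of leaves $s$ such that $a_v(s)=1$ in some member of the generic filter. The entry $t\in Z_{vw}$ declares that $\dot A_v\cap\dot A_w$ is small at $t$, while $t\in Y_{vw}$ forbids this declaration. Promises will be used to add dominating functions. Note that enlarging a table never violates (C4).

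A *twin permutation* is a permutation of the points which moves finitely many of them and keeps each in its block. It acts recursively on preconditions and promises, fixing the coordinates. The *support* of a nice name is the countable set of points occurring in its conditions or, hereditarily, in witnesses of their promises. The name is fixed by every twin permutation which fixes its support pointwise.

An *admissible system* is a system with $S\subset I$, where $\langle\alpha,\eta,\zeta\rangle\in S$ has sort $\alpha$ and label $\eta$, together with a function $\operatorname{sh}:H\to[S]^{\le\kappa}$, such that:

(A1) $S$ is a clique, and each block in $I\setminus S$ has a thin set of neighbours in $S$;

(A2) witnesses of promises in $\Pi_x$ use only blocks in $(I\setminus S)\cup\operatorname{sh}(x)$ and coordinates $y$ with $\operatorname{sh}(y)\subset\operatorname{sh}(x)$;

(A3) each $\Pi_x$ is closed under twin permutations;

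(A4) there are at most $\lambda$ blocks, coordinates and promises.

By (A3), twin permutations are automorphisms of $\mathbb P(\mathbb S)$. The next theorem gives the upper bounds in Theorem 1.2. We prove it after three lemmas.

**Theorem 3.1** If $\mathbb S$ is admissible and $\alpha<\omega_1$, then $\mathbb P(\mathbb S)$ forces that $\{\dot A_v:v\in S_\alpha\times\omega_1\}$ is a maximal antichain for $U_\alpha$ of size $F(\alpha)$.

**Lemma 3.2** Let $\mathbb S$ be a system. Then

(a) $\mathbb P(\mathbb S)$ is ccc;

(b) each $\dot A_v$ is forced to be positive;

(c) if $t\in O_{vw}$, then $\dot A_v\cap\dot A_w$ is forced to be small at $t$.

**Proof.** (a) By the $\Delta$-system lemma, among uncountably many conditions there are two with the same $a_v$ for all points occurring in both, the same $Y_e$ for all pairs of such points, and the same stems at common coordinates. Their union is a condition.

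(b) Given a condition and a node of rank $1$, we can put $a_v(s)=1$ for any child $s$ outside the domains of all the $a_w$. So $\dot A_v$ is forced to be large at all nodes of rank $1$, and hence at all inner nodes.

(c) A node of $O_{vw}$ can be added to $Z_{vw}$ in any condition. It therefore suffices to show, by induction on rank, that $t\in Z^p_{vw}$ implies that $p$ forces smallness at $t$. For leaves this follows from (C3). If $t$ is inner and $q\le p$, we can add to $Z^q_{vw}$ all children of $t$ except the finitely many in $R_{vw}\cup Y^q_{vw}\cup\operatorname{dom}a^q_v$. The induction hypothesis applies to the added children. $\Box$

A system $\mathbb T$ is a *subsystem* of $\mathbb S$ iff its frame is an induced subframe, $H^{\mathbb T}\subset H$, and $\Pi^{\mathbb T}_x\subset\Pi_x$ for $x\in H^{\mathbb T}$. It is *full* iff $\Pi_x^{\mathbb T}=\Pi_x$ for all $x\in H^{\mathbb T}$. A union of subsystems, taken with the induced frame, is a subsystem, and it is full if they all are. Let $p|\mathbb T$ be the result of deleting from $p$ the entries, coordinates and promises not belonging to $\mathbb T$.

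A condition is *even* iff $\operatorname{dom}a_v=\operatorname{dom}a_w$ whenever $v,w$ occur in it and have the same sort. Adding zeros shows that the even conditions are dense.

**Lemma 3.3** Let $\mathbb T$ be a subsystem of $\mathbb S$ and $p\in\mathbb P(\mathbb S)$.

(a) $p|\mathbb T\in\mathbb P(\mathbb T)$, and for $c\in\mathbb P(\mathbb T)$ we have $p\le c$ iff $p|\mathbb T\le c$. Hence conditions of $\mathbb T$ which are compatible in $\mathbb P(\mathbb S)$ are compatible in $\mathbb P(\mathbb T)$.

(b) If $\mathbb T$ is full, $p$ is even and $r\le p|\mathbb T$ is in $\mathbb P(\mathbb T)$, then $p\cup r$ is a condition. Hence $\mathbb P(\mathbb T)\lessdot\mathbb P(\mathbb S)$ for full $\mathbb T$.

**Proof.** (a) The equivalence is immediate. It yields (C4) for $p|\mathbb T$, because the witnesses of promises of $\mathbb T$ belong to $\mathbb P(\mathbb T)$.

(b) The data at each coordinate come entirely from $p$ or entirely from $r$, and so do the sets $Y_e,Z_e$ at each pair. It remains to check (C3) for a pair $vw$ with $w$ outside $\mathbb T$. If $s\in Z^p_{vw}$ and $a^p_w(s)=1$, then $a^p_v(s)=0$, since $p$ is even. $\Box$

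If $\mathbb S$ is admissible and $W\subset S$, then by (A2) the blocks in $(I\setminus S)\cup W$ and the coordinates with $\operatorname{sh}(x)\subset W$ determine a full subsystem $\mathbb S_W$. Put $\mathbb P_W=\mathbb P(\mathbb S_W)$. Any $\kappa$ conditions lie in some $\mathbb P_W$ with $|W|\le\kappa$.

**Lemma 3.4** Let $\mathbb S$ be admissible and let $u$ be a countable set of points. Let $\dot X$ be a name for a subset of $L(U_\alpha)$ which is fixed by all twin permutations fixing $u$ pointwise. If $K$ is a finite set of points of sort $\alpha$ outside $u$, then it is forced that $\dot X\setminus\bigcup_{v\in K}\dot A_v$ is large at every inner node at which $\dot X$ is large.

**Proof.** By induction on rank it suffices to consider a node of rank $1$. Let $D$ be its set of children. Suppose that $p$ forces $\dot X\cap D$ to be infinite and almost contained in $\bigcup_{v\in K}\dot A_v$.

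Let $K^+$ consist of $K$ and the points outside $u$ occurring in $p$. Choose twin permutations $\tau_i$, $i\le|K|$, fixing $u$ pointwise, such that the sets $\tau_i[K^+]$ are pairwise disjoint. The conditions $\tau_i(p)$ have the same coordinates and stems, and their tables agree on the common points. So their union is a condition.

This condition forces that almost every element of $\dot X\cap D$ lies in $\bigcup_{v\in K}\dot A_{\tau_i(v)}$ for all $i\le|K|$. By the pigeonhole principle, such an element lies in $\dot A_{\tau_i(v)}\cap\dot A_{\tau_k(v)}$ for some $v\in K$ and $i\ne k$. The points $\tau_i(v)$ and $\tau_k(v)$ are distinct and have the same label. By Lemma 3.2(c), each of these finitely many intersections meets $D$ in a finite set, which is a contradiction. $\Box$

**Proof of Theorem 3.1.** By (A1) and Lemma 3.2, the family is an antichain of size $F(\alpha)$. Suppose that $p_0$ forces a nice name $\dot X$ to be positive and orthogonal to all its members. Let $u$ be the support of $\dot X$. Take $W\in[S]^{\le\kappa}$ such that $p_0\in\mathbb P_W$ and $\dot X$ is a $\mathbb P_W$-name. The points of $u$ then belong to $\mathbb S_W$.

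By (A1) there is a block in $S_\alpha\setminus W$ whose label exceeds all labels in $u$, and which is adjacent to no block of $I\setminus S$ containing a point of $u$. Fix a point $z$ of this block. In the rest of the proof $v$ ranges over points of sort $\alpha$.

For a condition $p$ and an inner node $t\in U_\alpha$ let

$$D(p,t)=\{v\in u:t\notin R_{zv}\cup Y^p_{zv}\}.$$

Call $\langle p,t\rangle$ *good* iff, for every finite $K\subset D(p,t)$, the condition $p$ forces that $\dot X\setminus\bigcup_{v\in K}\dot A_v$ is large at $t$.

**Claim 3.5** If $\langle p,t\rangle$ is good, then $p$ forces that $\dot X\cap\dot A_z$ is large at $t$.

**Proof.** We use induction on $\operatorname{rk}t$. Let $q\le p$ be even and $m\in\omega$. We find $q'\le q$ and a child $s$ of $t$ with $n(s)\ge m$ such that $q'$ forces $\dot X\cap\dot A_z$ to be large at $s$.

Let $K$ be the finite set of points $v$ of $\mathbb S_W$ with $t\in Z^q_{zv}$, and let $\dot X'$ be a $\mathbb P_W$-name for $\dot X\setminus\bigcup_{v\in K}\dot A_v$. By (C1), $K\cap u\subset D(p,t)$. Lemma 3.4, applied to $\dot X\setminus\bigcup_{v\in K\cap u}\dot A_v$ and $K\setminus u$, shows that $q$ forces $\dot X'$ to be large at $t$. By Lemma 3.3(b), so does $q|\mathbb S_W$.

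By (C2), all but finitely many children $s$ of $t$ satisfy

$$s\notin\operatorname{dom}a^q_v\ \text{ for all }v,\qquad\text{and}\qquad s\in Z^q_{zv}\Rightarrow t\in Z^q_{zv}\ \text{ for all }v\ne z. \tag{2}$$

Choose such an $s$ with $n(s)\ge m$, and $r\le q|\mathbb S_W$ in $\mathbb P_W$ forcing that $\dot X'$ is large at $s$.

Suppose first that $s$ is a leaf. Let $q'$ be $q\cup r$ with the additional value $a_z(s)=1$. To check (C3), let $s\in Z^q_{zv}$. By (2), either $v\in K$, in which case $a^r_v(s)\ne1$, or $v$ is outside $\mathbb S_W$, in which case $a_v(s)$ is undefined. So $q'$ is a condition, and it forces $s\in\dot X\cap\dot A_z$.

Now suppose that $s$ is inner. Take a $\mathbb P_W$-name $\dot{\mathcal U}$ which $r$ forces to be an ultrafilter on $L(U_\alpha)$ containing $\dot X'$ and consisting of sets large at $s$. By Lemma 3.2(c), for each label at most one $v\in u$ has $\dot A_v\in\dot{\mathcal U}$. By the choice of $\varrho$ and $\ell(z)$, the points $v\in u$ with $s\notin R_{zv}$ have only finitely many labels. Extending $r$, we may therefore assume that it decides the finite set

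$$Q=\{v\in u:s\notin R_{zv}\text{ and }\dot A_v\in\dot{\mathcal U}\}.$$

We have $Q\cap K=\emptyset$, so (2) gives $s\notin Z^q_{zv}$ for $v\in Q$. Also $s\notin O_{zv}$, since $\ell(v)\neq\ell(z)$ and $s$ is not the root. Thus adding $s$ to $Y_{zv}$ for all $v\in Q$ turns $q\cup r$ into a condition $q'$.

This condition forces $\dot X\in\dot{\mathcal U}$, and $\dot A_v\notin\dot{\mathcal U}$ for all $v\in D(q',s)$. Hence $\langle q',s\rangle$ is good, and the induction hypothesis applies. $\Box$

If $v\in D(p_0,\emptyset)$, then the blocks of $v$ and $z$ are adjacent, so $v\in S_\alpha\times\omega_1$ by the choice of $z$. Thus $p_0$ forces $\dot X$ to be orthogonal to $\dot A_v$. It follows that $\langle p_0,\emptyset\rangle$ is good. By Claim 3.5, $p_0$ forces that $\dot X\cap\dot A_z$ is positive, contrary to our assumption. $\Box$

## 4 Forcing after deleting edges

In this section $\mathbb S$ is an arbitrary system, and $\mathbb S'$ is obtained by deleting some edges from its frame. Let $N$ be the set of pairs whose two blocks were joined by a deleted edge. A precondition is *$N$-free* iff $Y_e=Z_e=\emptyset$ for all $e\in N$.

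We assume that all witnesses of promises of $\mathbb S$ are $N$-free. Then $\mathbb S'$ is a system. Its poset $\mathbb P'$ consists of those conditions in $\mathbb P=\mathbb P(\mathbb S)$ in which $Z_e$ omits the root whenever $e\in N$ has two different labels.

**Theorem 4.1** (a) A predense subset of $\mathbb P$ consisting of $N$-free conditions is predense in $\mathbb P'$.

(b) Let $T$ be a tree with $1\leq\operatorname{rk}T$ and $\operatorname{rk}T<\operatorname{rk}U_e$ for all $e\in N$. Let $\dot B,\dot B'$ be nice names for subsets of $L(T)$, built from $N$-free conditions. If $\mathbb P$ forces that they are orthogonal, then so does $\mathbb P'$.

The proof uses two weakenings of the order. Write $q\le_\xi p$ iff

- $q$ extends $p$ in all components other than $Y_e,Z_e$ for $e\in N$, and
- for $e\in N$, the sets $Y^q_e$ and $Z^q_e$ contain all nodes of rank $<\xi$ from $Y^p_e$ and $Z^p_e$, respectively.

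Write $q\le^+_\xi p$ iff, in addition, $Y_e^q$ contains all nodes of rank $\xi$ from $Y^p_e$, for $e\in N$.

**Lemma 4.2** Let $p,r\in\mathbb P$, and let $\eta<\operatorname{rk}U_e$ for all $e\in N$.

(a) If $\eta\ge1$ and $r\le^+_\eta p$, then there is $p^*\le p$ in $\mathbb P$ with $p^*\le_\eta r$.

(b) If $r\le_\xi p$ for some $\xi>\eta$, then there is $p^*\le p$ in $\mathbb P$ with $p^*\le^+_\eta r$.

In both cases $p^*\in\mathbb P'$ if $p\in\mathbb P'$.

**Proof.** For $e\in N$ let $\tilde Z_e$ consist of the nodes of $Z^r_e$ of rank $<\eta$, together with the finitely many nodes of $Z_e^r$ of rank $\eta$ having a child in $Z^r_e$. A node with infinitely many children in $\tilde Z_e$ belongs to $Z^r_e$ and, by (1), has rank at most $\eta$. So it belongs to $\tilde Z_e$. Thus $\tilde Z_e$ satisfies (C2).

Let $\tilde Y_e$ consist of the nodes of $Y^r_e$ of rank $<\eta$ in case (a), and of rank $\le\eta$ in case (b). Let $p^*$ agree with $r$, except that

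$$Y^{p^*}_e=Y^p_e\cup\tilde Y_e,\qquad Z^{p^*}_e=Z^p_e\cup\tilde Z_e\qquad(e\in N).$$

In either case the hypothesis shows that $Y^p_e\cap\tilde Z_e$ and $\tilde Y_e\cap Z^p_e$ are contained in $Y^r_e\cap Z^r_e=\emptyset$. This gives (C1). Property (C2) is preserved by finite unions. Every leaf in $Z_e^{p^*}$ belongs to $Z^r_e$, which gives (C3). Finally, (C4) is inherited from $r$, since witnesses are $N$-free.

The required inequalities hold by construction. The last assertion holds because no $\tilde Z_e$ contains the root. $\Box$

**Proof of Theorem 4.1.** (a) Given $p\in\mathbb P'$, choose $c$ in the predense set and $r\le p,c$ in $\mathbb P$. Lemma 4.2(b), with $\eta=0$, gives $p^*\le p$ in $\mathbb P'$ with $p^*\le_0r$. Since $c$ is $N$-free, $p^*\le c$.

(b) Write $\dot C$ for $\dot B\cap\dot B'$.

**Claim 4.3** Let $\langle\mathbb Q,\mathbb Q'\rangle$ be $\langle\mathbb P,\mathbb P'\rangle$ or $\langle\mathbb P',\mathbb P\rangle$. Let $p\in\mathbb Q$, $q\in\mathbb Q'$ and $m\in\omega$, and let $t\in T$ have rank $\xi\ge1$.

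(i) If $p$ forces in $\mathbb Q$ that $\dot C$ is small at all children $s$ of $t$ with $n(s)\ge m$, and $q\le_\xi p$, then $q$ forces the same in $\mathbb Q'$.

(ii) If $p$ forces in $\mathbb Q$ that $\dot C$ is large at $t$, and $q\le^+_\xi p$, then $q$ forces the same in $\mathbb Q'$.

**Proof.** We use induction on $\xi$, treating both choices of $\langle\mathbb Q,\mathbb Q'\rangle$ together.

(i) Otherwise some $r\le q$ in $\mathbb Q'$ forces that $\dot C$ is large at such a child $s$, of rank $\eta<\xi$. If $s$ is a leaf, we take $r$ below two $N$-free conditions putting $s$ into $\dot B$ and $\dot B'$. Since $r\le_\xi p$, Lemma 4.2(b) gives $p^*\le p$ in $\mathbb Q$ with $p^*\le^+_\eta r$.

Then $p^*$ forces that $\dot C$ is large at $s$. For a leaf, this is because $p^*$ extends the same two conditions. For an inner node it follows from (ii) for $s$, with the posets interchanged. This contradicts $p^*\le p$.

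(ii) Otherwise there are $r\le q$ in $\mathbb Q'$ and $k\in\omega$ such that $r$ forces smallness at all children $s$ of $t$ with $n(s)\ge k$. Since $r\le^+_\xi p$, Lemma 4.2(a) gives $p^*\le p$ in $\mathbb Q$ with $p^*\le_\xi r$. By (i), with the posets interchanged, $p^*$ forces that $\dot C$ is small at $t$. This contradicts $p^*\le p$. $\Box$

If some $p$ forced in $\mathbb P'$ that $\dot C$ is positive, then by Claim 4.3(ii), with $q=p$, it would force this in $\mathbb P$ as well. $\Box$

## 5 Extensions of admissible systems

For admissible systems we write $\mathbb S\sqsubseteq\mathbb S'$ iff $\mathbb S$ is a subsystem of $\mathbb S'$, the two functions $\operatorname{sh}$ agree on the coordinates of $\mathbb S$, and $\mathbb P(\mathbb S)\lessdot\mathbb P(\mathbb S')$. The union of a $\sqsubseteq$-chain of length at most $\lambda$ is admissible. Its poset is the union of the posets, so it is an upper bound of the chain.

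Let $\nu\in\{\kappa,\mu\}$ and $W\subset S$. A *$(\nu,W)$-sequence* of $\mathbb S$ is a sequence $\langle\dot B_\zeta:\zeta<\chi\rangle$, with $\chi\ge\nu$, for which there are $\gamma<\omega_1$ and sets $W_\zeta\subset S$ such that:

(S1) $\dot B_\zeta$ is a nice $\mathbb P_{W_\zeta}$-name for a subset of $L(T_\gamma)$, and $\mathbb P(\mathbb S)$ forces these sets to be positive and pairwise orthogonal;

(S2) $W_\zeta\subset W$ for $\zeta<\nu$;

(S3) if $W_\zeta\not\subset W$, then $|W_\zeta|<\nu$ and all blocks in $W_\zeta\setminus W$ have sort $>\gamma$.

The next theorem supplies the successor steps of our construction. Its two parts are Propositions 5.2 and 5.4.

**Theorem 5.1** Let $\mathbb S$ be admissible.

(a) For each $W\in[S]^{\le\kappa}$ there is $\mathbb S'\sqsupseteq\mathbb S$ such that $\mathbb P(\mathbb S')$ adds a function eventually dominating all elements of $\omega^\omega$ which have $\mathbb P_W$-names.

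(b) For each $\nu\in\{\kappa,\mu\}$ and thin $W$ there is $\mathbb S'\sqsupseteq\mathbb S$ such that $\mathbb P(\mathbb S')$ forces that no $(\nu,W)$-sequence of $\mathbb S$ is a maximal antichain.

For (a), given a $\mathbb P_W$-name $\dot f$ for an element of $\omega^\omega$, $m\in\omega$ and $g\in\omega^{<\omega}$, put

$$D_{\dot f,m}(g)=\{c\in\mathbb P_W:c\Vdash\dot f(k)\le g(k)\text{ whenever }m\le k<|g|\}.$$

Add to $\mathbb S$ a new coordinate $x$ with $\operatorname{sh}(x)=W$. Let $\Pi_x$ consist of all $\pi$ such that, for some $\dot f$ and $m$, each $\pi(g)$ is a maximal antichain in $D_{\dot f,m}(g)$.

**Proposition 5.2** The resulting system $\mathbb S'$ satisfies Theorem 5.1(a).

**Proof.** The antichains are countable, and $|\Pi_x|\le\lambda^\omega=\lambda$. Twin permutations are automorphisms of $\mathbb P_W$, so they preserve $\Pi_x$. Hence $\mathbb S'$ is admissible. Both $\mathbb S$ and $\mathbb S_W$ are full subsystems of it, and in particular $\mathbb S\sqsubseteq\mathbb S'$.

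Let $p$ be even, with $x\in\operatorname{dom}p$ and stem $g$ at $x$. For each $\pi\in\Phi_x$ fix corresponding $\dot f_\pi,m_\pi$. Choose $r\le p|\mathbb S_W$ in $\mathbb P_W$ deciding all $\dot f_\pi(|g|)$, and let $g'=g^\frown l$, where $l$ bounds the decided values. Then $r\in D_{\dot f_\pi,m_\pi}(g')$ for each $\pi\in\Phi_x$. These sets are open, so we may assume that $r$ extends a member of each $\pi(g')$. Replacing $g$ by $g'$ in $p\cup r$ gives a condition. Thus the generic stems at $x$ form a function $d\in\omega^\omega$.

Given $\dot f$, we can add to $p$ a promise corresponding to $\dot f$ and $m=|g|$, whose value at $g$ consists of the empty condition. The resulting condition forces $\dot f(k)\le\dot d(k)$ for all $k\ge m$. $\Box$

For (b), fix $\nu$ and $W$, and let $j:V\to M$ be the ultrapower embedding given by a normal measure on $\nu$. The model $M$ is closed under countable sequences, and $j$ fixes $\omega_1$, $\varrho$ and our trees. So $j(\mathbb S)$ is a system in $V$, with poset $j(\mathbb P(\mathbb S))$. It satisfies (A3), and it satisfies (A2) with respect to $j(S)$ and $j(\operatorname{sh})$. Hence every $W'\subset j(S)$, whether or not it is in $M$, determines a full subsystem $j(\mathbb S)_{W'}$.

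For a condition or promise $p$, the object $j(p)$ is obtained by hereditarily replacing each block and coordinate by its image, because all sets of witnesses are countable. Thus the pointwise image $j[\mathbb S]$ is a subsystem of $j(\mathbb S)$ isomorphic to $\mathbb S$. Consider the subsystem

$$\mathbb T=j(\mathbb S)_{j(W)}\cup j(\mathbb S)_{j[S]}\cup j[\mathbb S], \tag{3}$$

and put

$$J_0=j(W)\setminus j[W],\qquad J_1=j[S\setminus W].$$

The set of blocks of $\mathbb T$ is the disjoint union of $j(I\setminus S)$, $J_0$ and $j[S]$.

Let $\mathbb S'$ be obtained from $\mathbb T$ by deleting all edges between $J_0$ and $J_1$, and let $N$ be the corresponding set of pairs. The first subsystem in (3) has no blocks in $J_1$, and the other two have none in $J_0$. So all witnesses of promises of $\mathbb T$ are $N$-free, and Section 4 applies to $\mathbb T$ and to its subsystems.

Put $\operatorname{sh}'(x)=j(\operatorname{sh})(x)\cap j[S]$. After renaming blocks and coordinates we identify $j[\mathbb S]$ with $\mathbb S$, so that $j[S]$ plays the role of $S$ in $\mathbb S'$.

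**Lemma 5.3** The system $\mathbb S'$ is admissible, and $\mathbb S\sqsubseteq\mathbb S'$.

**Proof.** Let $x=[h]$ be a coordinate. If $\nu=\mu$, then $|j(\operatorname{sh})(x)|\le j(\kappa)=\kappa$. If $\nu=\kappa$, then $\operatorname{sh}'(x)\subset j[\bigcup_{\xi<\kappa}\operatorname{sh}(h(\xi))]$. In both cases $|\operatorname{sh}'(x)|\le\kappa$. For an old coordinate $x$ we have $\operatorname{sh}'(j(x))=j[\operatorname{sh}(x)]$.

(A1) No edge inside $j[I]$ was deleted, so $j[S]$ is a clique. The neighbours in $j[S]$ of a block from $J_0$ lie in $j[W]$. If $[h]\in j(I\setminus S)$, where $h:\nu\to I\setminus S$, is adjacent to $j(i)$ with $i\in S$, then $i$ is adjacent to some $h(\xi)$. These $i$ lie in a union of $\nu$ thin sets, which is thin.

(A2) This follows from the corresponding property of $j(\mathbb S)$ by intersecting with $j[S]$.

(A3) A twin permutation $\tau$ preserves the promise sets of $j(\mathbb S)$, and hence those of the two full subsystems in (3). Its restriction to $j[I]\times\omega_1$ corresponds to a twin permutation $\tau_0$ of $\mathbb S$, and $\tau(j(\pi))=j(\tau_0(\pi))$. So it also preserves the promise sets of $j[\mathbb S]$.

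(A4) This follows from $\lambda^\nu=\lambda$.

Finally, $j[\mathbb S]$ is a subsystem of $\mathbb S'$, so incompatibility is preserved by Lemma 3.3(a). A maximal antichain $C$ of $\mathbb P(\mathbb S)$ is countable, so $j[C]=j(C)$ is predense in $\mathbb P(j(\mathbb S))$. By Lemma 3.3(a) it is predense in $\mathbb P(\mathbb T)$. Its members are $N$-free, so by Theorem 4.1(a) it is predense in $\mathbb P(\mathbb S')$. $\Box$

**Proposition 5.4** The system $\mathbb S'$ satisfies Theorem 5.1(b).

**Proof.** Let $\vec B=\langle\dot B_\zeta:\zeta<\chi\rangle$ be a $(\nu,W)$-sequence, with $\gamma$ and $W_\zeta$ as in (S1)–(S3). Put $\dot B=j(\vec B)(\nu)$. Since $\nu<j(\nu)$, (S2) shows that $\dot B$ is a nice $\mathbb P(j(\mathbb S)_{j(W)})$-name.

The ordinal $\nu$ is not in the range of $j$. By elementarity, $\mathbb P(j(\mathbb S))$ therefore forces over $M$ that $\dot B$ is positive and orthogonal to every $j(\dot B_\zeta)$, $\zeta<\chi$. It forces the same over $V$, since $V$-generic filters are $M$-generic. As $j(\mathbb S)_{j(W)}$ is a full subsystem of both $j(\mathbb S)$ and $\mathbb S'$, the poset $\mathbb P(\mathbb S')$ forces that $\dot B$ is positive.

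Fix $\zeta<\chi$ and consider the full subsystem

$$\mathbb T_\zeta=j(\mathbb S)_{j(W)}\cup j(\mathbb S)_{j(W_\zeta)}$$

of $j(\mathbb S)$. Both $\dot B$ and $j(\dot B_\zeta)$ are built from $N$-free conditions of $\mathbb T_\zeta$. By Lemma 3.3(b), $\mathbb P(\mathbb T_\zeta)$ forces that they are orthogonal.

By (S3), either $W_\zeta\subset W$ or $j(W_\zeta)=j[W_\zeta]$. In both cases $\mathbb T_\zeta$ is a full subsystem of $\mathbb T$. Deleting its edges between $J_0$ and $J_1$ thus gives a full subsystem $\mathbb T'_\zeta$ of $\mathbb S'$.

A pair $e\in N$ belonging to $\mathbb T_\zeta$ has one of its blocks in $j[W_\zeta\setminus W]$. By (S3) its sort exceeds $\gamma$, so $\operatorname{rk}U_e>\operatorname{rk}T_\gamma$. By Theorem 4.1(b), $\mathbb P(\mathbb T'_\zeta)$ forces that $\dot B$ and $j(\dot B_\zeta)$ are orthogonal, and hence so does $\mathbb P(\mathbb S')$. Under our identification $j(\dot B_\zeta)$ is $\dot B_\zeta$. So $\dot B$ witnesses that the antichain is not maximal. $\Box$

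## 6 Forcing the values of the cardinals $\mathfrak a_\alpha$

**Proof of Theorem 1.2.** Let $\mathcal W$ be the family of sets

$$\bigcup_{\alpha<\omega_1}\{\alpha\}\times\omega_1\times h(\alpha),\qquad h\in\prod_{\alpha<\omega_1}F(\alpha).$$

These sets are thin, and every thin set is contained in one of them. Both $\mathcal W$ and $[S]^{\le\kappa}$ have size at most $\lambda$.

Let $\mathbb S^0$ be the admissible system whose frame is the clique $S$ and which has no coordinates. Build a continuous $\sqsubseteq$-chain $\langle\mathbb S^\xi:\xi\le\lambda\rangle$ as follows. For each $W\in[S]^{\le\kappa}$ we apply Theorem 5.1(a) at cofinally many stages. For each $\langle\nu,W\rangle\in\{\kappa,\mu\}\times\mathcal W$ we apply Theorem 5.1(b) at cofinally many stages.

The poset $\mathbb P=\mathbb P(\mathbb S^\lambda)$ is ccc and has size at most $\lambda=\lambda^\omega$, so it forces $\mathfrak c\le\lambda$. By Theorem 3.1 and Fact 2.1(b), it forces $\mathfrak c=\lambda$ and $\mathfrak a_\alpha\le F(\alpha)$ for all $\alpha$.

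By the ccc and the regularity of $\lambda$, any $\kappa$ names for elements of $\omega^\omega$ can be taken to be $\mathbb P(\mathbb S^\xi_W)$-names, for one $W\in[S]^{\le\kappa}$ and all sufficiently large $\xi<\lambda$. They are dominated at a later stage. So $\mathbb P$ forces $\mathfrak b>\kappa$.

Suppose that some $p$ forces $\mathfrak a_\gamma=\chi$, where $\chi<F(\gamma)$. By Theorem 1.1, $\chi>\kappa$. Choose nice names $\dot B_\zeta$, $\zeta<\chi$, which $p$ forces to enumerate a maximal antichain for $T_\gamma$. Mixing them with names for $\chi$ members of the antichain from Theorem 3.1, we may assume that every condition forces them to be positive and pairwise orthogonal. There are sets $W_\zeta\in[S]^{\le\kappa}$ and $\xi_0<\lambda$ such that each $\dot B_\zeta$ is a $\mathbb P(\mathbb S^\xi_{W_\zeta})$-name for all $\xi\ge\xi_0$.

If $\chi<\mu$, put $\nu=\kappa$ and take $W\in\mathcal W$ containing all the $W_\zeta$.

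If $\chi\ge\mu$, put $\nu=\mu$ and take $W\in\mathcal W$ containing

$$\bigcup_{\zeta<\mu}W_\zeta\ \cup\ \bigcup_{\zeta<\chi}\bigcup_{\alpha\le\gamma}(W_\zeta\cap S_\alpha).$$

This set is thin, because $\mu<F(\alpha)$ for all $\alpha$, and $\chi<F(\gamma)\le F(\alpha)$ for $\alpha\le\gamma$.

In either case $\langle\dot B_\zeta:\zeta<\chi\rangle$ is a $(\nu,W)$-sequence of $\mathbb S^\xi$ for all $\xi\ge\xi_0$. At some such stage Theorem 5.1(b) was applied to $\langle\nu,W\rangle$. So $\mathbb P$ forces that this antichain is not maximal, contrary to the choice of $p$. $\Box$

**Example 6.1** Let $1\le n<\omega$. Put $F(i)=(2^\mu)^{+(n+2-i)}$ for $i\le n$, and $F(\alpha)=(2^\mu)^+$ for $\alpha>n$. By Hausdorff's formula $F(0)^\mu=F(0)$. Since $\mathfrak b\le\mathfrak a_{n+1}$, the extension satisfies

$$\mathfrak b<\mathfrak a_n<\dots<\mathfrak a_1<\mathfrak a,$$

which is the configuration asked for in [6]. Similarly, for any $\beta<\alpha<\omega_1$, a function $F$ with two values gives a model of $\mathfrak a_\alpha<\mathfrak a_\beta$.

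**Example 6.2** By [5, Section 3], the subsets of the ordinal $\omega^{n+1}$ of order type $\omega^{n+1}$, ordered by inclusion, form a poset isomorphic to the poset of $\mathrm{Fin}_n$-positive sets. Its separative quotient is the set of non-zero elements of the $n$-times iterated reduced power of $P(\omega)/\mathrm{Fin}$. So in the model of Example 6.1 the least sizes of infinite maximal antichains of copies of $\omega,\omega^2,\dots,\omega^{n+1}$ are all different. Equivalently, each of the first $n$ reduced powers lowers the almost disjointness number.
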